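\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem,cite}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{RHP}[theorem]{Riemann--Hilbert problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ol}{\overline}
\newcommand{\db}{\bar\partial}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
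\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\sR}{\mathscr R}
\newcommand{\sn}{\mathsf n}
\newcommand{\qas}{q^{\rm as}}
\newcommand{\eps}{\varepsilon}

\title{\Large\bfseries Uniform long-time asymptotics and Painlev\'e II transitions\\[1mm]
for the full dark soliton gas of the\\[1mm] defocusing nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yan, Geng and Chen found the genus-$N$ theta-function asymptotics of the full dark soliton gas of the defocusing nonlinear Schr\"odinger equation. Their theorem requires analytic densities with $0<r\rho<1$ and excludes neighborhoods of $2N$ critical rays. We prove that their formula holds uniformly on the whole line for all bounded measurable densities $r,\rho\ge0$ that satisfy the Szeg\H{o} condition. For densities of bounded variation that stay away from zero, we give one error bound for the whole half-plane $t>0$. It is of order $t^{-1}$ in the pure sectors, $t^{-1/2}$ in the mixed sectors, and $t^{-1/3}$ on the critical rays. For positive Lipschitz densities we compute the $t^{-1/3}$ term near each critical ray, with error $O(t^{-2/3})$. It is given by an Ablowitz--Segur solution of the inhomogeneous Painlev\'e II equation, whose parameter satisfies $\sin\pi\alpha=(1-r\rho)/(1+r\rho)$ at the corresponding spectral endpoint. The uniform rate $t^{-1/3}$ is exact whenever one of these parameters is nonzero. The proofs replace small-norm theory by a priori estimates that come from a positivity property of the jump matrix.
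\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns solutions of the defocusing nonlinear Schr\"odinger (dNLS) equation
\begin{equation}\label{eq:dnls}
 \ii q_t+q_{xx}-2(|q|^2-1)q=0
\end{equation}
that describe a continuum of dark solitons. If the spectral parameter is written as $k=\frac12(z+z^{-1})$, a dark soliton corresponds to a pair of poles on the circle $|z|=1$ in a Riemann--Hilbert problem (RHP); see \cite{CJ}. In a gas, the poles are replaced by jumps across arcs of this circle.

Soliton gases were first studied by kinetic methods \cite{Zakharov}. Their description by two spectral densities comes from the primitive potentials of Dyachenko, Zakharov and Zakharov \cite{DZZ}. Girotti, Grava, Jenkins and McLaughlin \cite{GGJM} analyzed the KdV gas with one density by the Deift--Zhou method \cite{DZ93}, and Bertola, Wang, Yan and Zhu \cite{BWYZ} treated the dark gas with one density. Gases with two densities, called full gases, were studied for KdV in \cite{YGW} and for Camassa--Holm in \cite{YGJ}. Their relation to scattering on step-like periodic backgrounds is the subject of \cite{GJZZ,Zhu}.

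Our starting point is the full dark gas of Yan, Geng and Chen \cite{YGC}. Fix
\[
 1=e_0>e_1>\dots>e_{2N}>e_{2N+1}=-1,
\]
and put
\begin{equation}\label{eq:sets}
 \cG_j=(e_{2j},e_{2j-1}),\quad \cG=\bigcup_{j=1}^N\cG_j,\qquad
 \Sigma_j=[e_{2j+1},e_{2j}],\quad \Sigma=\bigcup_{j=0}^N\Sigma_j .
\end{equation}
Let $\Gamma$ be the union of the $N$ arcs of the upper unit semicircle that lie above $\cG$. Functions on $\Gamma$ are identified with functions on $\cG$. The gas with densities $r,\rho\ge0$ is defined by the jump
\begin{equation}\label{eq:JM}
 J_M=\frac1{1+r\rho}
 \begin{pmatrix}1-r\rho&-2\ii\rho\,\ee^{-\ii\Phi}\\-2\ii r\,\ee^{\ii\Phi}&1-r\rho\end{pmatrix},
 \qquad \Phi=x(z-z^{-1})-t(z^2-z^{-2}),
\end{equation}
on $\Gamma$. The endpoints determine critical velocities $v_1>\dots>v_{2N}$; see Section~\ref{sec:g}. The intervals $v_{2j}<x/t<v_{2j-1}$ are the \emph{mixed sectors}, and the other $N+1$ open intervals are the \emph{pure sectors}. The main theorem of \cite{YGC} approximates $q$ by the modulated finite-gap wave
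\begin{equation}\label{eq:qas-intro}
 \qas(x,t)=A_N\,\ee^{-2\ii g_\infty}\delta_\infty^{-2}\,
 \mathcal T_N\Big(\frac{\boldsymbol\vartheta}{2\pi}\Big),
\end{equation}
whose ingredients we define in Sections~\ref{sec:g}--\ref{sec:model}. The error there is $O(t^{-1})$ on compact subsets of pure sectors and $O(t^{-1/2})$ on compact subsets of mixed sectors. The densities must be analytic and positive, with $r\rho<1$. The behavior near the critical rays $x=v_mt$ is left open.

We remove these restrictions and determine the critical behavior. Theorem~\ref{thm:main} has four parts.
\begin{enumerate}[label=(\roman*)]
\item For bounded measurable densities that satisfy the Szeg\H{o} condition,
\[
 \sup_{x\in\R}|q(x,t)-\qas(x,t)|\longrightarrow0\qquad(t\to+\infty).
\]
This condition says exactly that the integrals defining the phases in \eqref{eq:qas-intro} converge absolutely for every $x/t$.
\item For densities of bounded variation that stay away from zero, $|q-\qas|\le C\eps$ for all $x\in\R$ and $t>0$. Here $\mathfrak d=\min_m|x/t-v_m|$ and
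\begin{equation}\label{eq:eps}
 \eps=\eps(x,t)=\begin{cases}
 t^{-1/3},&\mathfrak d\le t^{-2/3},\\
 (t\mathfrak d)^{-1},&\mathfrak d>t^{-2/3},\ x/t\text{ in a pure sector},\\
 t^{-1/2}\mathfrak d^{-1/4},&\mathfrak d>t^{-2/3},\ x/t\text{ in a mixed sector}.
 \end{cases}
\end{equation}
\item For positive Lipschitz densities and $x-v_mt=O(t^{1/3})$, the correction of order $t^{-1/3}$ is explicit in terms of a solution of
\begin{equation}\label{eq:PII}
 u''=su+2u^3-\alpha,\qquad \sin\pi\alpha=\frac{1-r\rho}{1+r\rho}\bigg|_{k=e_m},\quad |\alpha|<\tfrac12 .
\end{equation}
\item If moreover $r\rho\ne1$ at some endpoint, then $\sup_x|q-\qas|$ is of exact order $t^{-1/3}$.
\end{enumerate}
Part (i) allows the densities to vanish algebraically at the endpoints. This case arises naturally: in the many-pole construction of \cite[Section 2]{YGC} the interpolating functions vanish at the endpoints, and then so does $r\rho$.

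The closest earlier result to (iii) is due to Fan, Li, Yang and Zhang \cite{FLYZ}. For compactly supported perturbations of a finite-gap dNLS solution, they obtain a $t^{-1/3}$ correction given by one fixed Painlev\'e XXXIV transcendent. See \cite{FWZ} for step-like data. In \cite{FLYZ} the reflection coefficients have modulus one at the band edges. For a gas with positive densities the corresponding modulus is $|1-r\rho|/(1+r\rho)<1$. That theorem therefore does not apply, and here the transcendent varies with the data.

We use several known ideas. The energy identities are quantitative forms of Zhou's vanishing lemma \cite{Zhou}, and the use of a priori $L^2$ bounds follows Deift and Zhou \cite{DZ03}. Non-analytic lenses come from the $\db$ method \cite{MM,DM}. Other treatments of non-analytic oscillatory RHPs, including estimates of van der Corput type, are in \cite{Do,DG}. Outer functions are the standard tool of Szeg\H{o} theory on several intervals \cite{Widom,VY}. The strategy for (i), which is to pass to a limit point and show that it is reflectionless, is modeled on \cite{Remling,CSZ}. The $g$-function, the Szeg\H{o} function, the factorizations and the model problem are those of \cite{YGC}, rewritten in the $k$-plane.

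Section~\ref{sec:RHP} solves the RHP for bounded densities. Sections~\ref{sec:g}--\ref{sec:model} construct the leading term. Section~\ref{sec:lens} opens lenses and proves the main a priori estimate. The theorem is stated in Section~\ref{sec:theorem} and proved in Section~\ref{sec:proof}.

\section{The full gas with bounded densities}\label{sec:RHP}

We write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices, $\sigma_\pm=\frac12(\sigma_1\pm\ii\sigma_2)$, and $|\cdot|$ for the Hilbert--Schmidt norm. Arcs are oriented counterclockwise and real intervals from left to right. The $+$ side is on the left. The Hardy spaces of the half-planes are $H^p(\C^\pm)$. The coefficient of $k^{-1}$ at infinity of a function $X$ is $X^{(1)}$. Positive constants $c,C$ may depend on the endpoints and the densities, but not on $x,t$.

\subsection{Well-posedness}

\begin{RHP}[Full dark soliton gas]\label{rhp:M}
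Given nonnegative $r,\rho\in L^\infty(\Gamma)$, find a $2\times2$ matrix $M(z)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $M-I-\sigma_1/z$ is the Cauchy integral of an $L^2$ density on $\Gamma$ and its mirror image in $\R$;
\item $M(z)=z^{-1}M(z^{-1})\sigma_1$;
\item $M_+=M_-J_M$ almost everywhere on $\Gamma$.
\end{enumerate}
\end{RHP}

The jump on the lower arcs is determined by (ii) and (iii). A solution of the RHP of \cite{YGC} has at most fourth-root endpoint singularities, so it solves RHP~\ref{rhp:M}.

\begin{proposition}\label{prop:exist}
RHP~\ref{rhp:M} has a unique solution for each $(x,t)\in\R^2$. It satisfies $M(z)=\sigma_1\ol{M(\bar z)}\sigma_1$ and $\det M=1-z^{-2}$. The function
\[
 q(x,t)=\lim_{z\to\infty}zM_{21}(z)
\]
is a smooth solution of \eqref{eq:dnls}. For fixed $(x,t)$, it is continuous under bounded almost everywhere convergence of $r$ and $\rho$.
\end{proposition}

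\begin{proof}
The functions $\hat r=r\ee^{\ii\Phi}$ and $\hat\rho=\rho\ee^{-\ii\Phi}$ are nonnegative on $\Gamma$. We have $J_M=(I+Q)(I-Q)^{-1}$ with $Q=-\ii(\hat\rho\sigma_++\hat r\sigma_-)$. Write $[\psi]=\psi_+-\psi_-$ and $\langle\psi\rangle=\frac12(\psi_++\psi_-)$. For a row $(\psi_1,\psi_2)$ of $M$, condition (iii) becomes
\[
 [\psi_1]=-2\ii\hat r\langle\psi_2\rangle,\qquad [\psi_2]=-2\ii\hat\rho\langle\psi_1\rangle .
\]
Let $C_\Gamma$ be the Cauchy integral over $\Gamma$. For $w=(w_1,w_2)\in L^2(\Gamma)^2$ set
\begin{gather*}
 X_1(z)=C_\Gamma[-2\ii\hat r^{1/2}w_1](z)+z^{-1}C_\Gamma[-2\ii\hat\rho^{1/2}w_2](z^{-1}),\qquad X_2(z)=z^{-1}X_1(z^{-1}),\\
 Kw=-\big(\hat r^{1/2}\langle X_2\rangle,\ \hat\rho^{1/2}\langle X_1\rangle\big).
\end{gather*}
The operator $K$ is bounded. If $\psi^0$ is a row of $I+\sigma_1/z$, the corresponding rows of solutions are exactly the vectors $\psi^0+(X_1,X_2)$ with
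\[
 (I+K)w=(\hat r^{1/2}\psi^0_2,\ \hat\rho^{1/2}\psi^0_1).
\]
Apply Cauchy's theorem in $\C^+\setminus\Gamma$ to $X_1(z)\ol{X_1(\bar z)}=z^{-1}X_1(z)\ol{X_2(1/\bar z)}$. This gives
\[
 \int_\R|X_1|^2\dd z=-\int_\Gamma\big([X_1]\ol{\langle X_2\rangle}-\langle X_1\rangle\ol{[X_2]}\big)\frac{\dd z}z=2\Rea\,(Kw,w)_{L^2}.
\]
Hence $\Rea K\ge0$. So $I+K$ is invertible and $\|(I+K)^{-1}\|\le1$, which proves existence and uniqueness. Bounded almost everywhere convergence of the densities gives strong convergence of $K$, and hence of $(I+K)^{-1}$. This proves the continuity statement.

Since $\ol Q=-Q$, the matrix $\sigma_1\ol{M(\bar z)}\sigma_1$ also solves the problem, so it equals $M$. The determinant has no jump, so it has the form $1+a/z-z^{-2}$, and (ii) forces $a=0$. Finally, $K$ is smooth in $(x,t)$ in operator norm, and the jumps of $M\ee^{-\ii\Phi\sigma_3/2}$ do not depend on $(x,t)$. The usual dressing argument then gives the Lax pair of \eqref{eq:dnls}.
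\end{proof}

\subsection{Joukowski folding and a positivity bound}

For $k\notin[-1,1]$ let $z=k+\sqrt{k^2-1}$, with $|z|>1$, and put $F(k)=(1-z^{-2})^{-1/2}M(z)$. Then
\[
 F-I\in H^2(\C^\pm),\qquad \det F=1,\qquad q=2F^{(1)}_{21}.
\]
Extend $r$ and $\rho$ by zero to $\Sigma$, and set
\begin{equation}\label{eq:cb}
 c_r=\frac{2r}{1+r\rho},\qquad c_\rho=\frac{2\rho}{1+r\rho},\qquad b=\frac{1-r\rho}{1+r\rho},\qquad\text{so that }\ c_rc_\rho=1-b^2 .
\end{equation}
For $z$ on the upper semicircle we have $F_+=(1-z^{-2})^{-1/2}M_-$. Condition (ii) gives $F_-=\ii(1-z^{-2})^{-1/2}M_+\sigma_1$. Therefore $F_+=F_-J_F$ on $(-1,1)$, where
\begin{equation}\label{eq:JF}
 J_F=-\ii\sigma_1J_M^{-1}=\begin{pmatrix}c_r\ee^{\ii\Phi_+}&-\ii b\\-\ii b&c_\rho\ee^{-\ii\Phi_+}\end{pmatrix},
 \qquad\Phi=2\sqrt{k^2-1}\,(x-2kt).
\end{equation}
The Hermitian part of $J_F$ is nonnegative. This gives a bound that is independent of $x$, $t$ and the densities.

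\begin{lemma}\label{lem:G}
The function $G(k)=\frac12\tr\big(F(k)F(\bar k)^*\big)$ has positive real part in $\C^+$, and $\int_{-1}^1\Rea G_+\,\dd k\le2\pi\ee$.
\end{lemma}

\begin{proof}
Since $G-1\in H^1(\C^+)+H^2(\C^+)$, the function $G$ is the Poisson integral of its boundary values. These equal $\frac12\tr(F_-J_FF_-^*)$ on $(-1,1)$ and $\frac12|F|^2>0$ on the rest of $\R$. Thus $\Rea G>0$. As $G(\infty)=1$,
\[
 \log G(k)=\frac1\pi\int_{-1}^1\frac{\arg G_+(k')}{k'-k}\,\dd k',\qquad|\arg G_+|\le\frac\pi2 .
\]
Hence $|G(\ii)|\le\ee$. The Poisson formula at $k=\ii$ now gives the bound.
\end{proof}

\section{The fixed genus-\texorpdfstring{$N$}{N} phase}\label{sec:g}

Let $\sR(k)=\prod_{m=0}^{2N+1}(k-e_m)^{1/2}\sim k^{N+1}$, with cuts on $\Sigma$. Let $\mathsf P$ and $\mathsf Q$ be the real polynomials such that
\[
 \mathsf P/\sR=2+O(k^{-2}),\qquad \mathsf Q/\sR=4k+O(k^{-2})\qquad(k\to\infty),
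\]
and such that $\mathsf P/\sR_+$ and $\mathsf Q/\sR_+$ have integral zero over each $\Sigma_j$. Define
\begin{equation}\label{eq:phi}
 V=\frac{2\mathsf Q}{\mathsf P},\qquad v_m=V(e_m),\qquad
 \varphi(k;x,t)=\int_1^k\frac{\mathsf P}{2\sR}\,(x-tV)\,\dd k',\qquad g=\varphi-\frac\Phi2 .
\end{equation}
The function $\varphi$ is analytic off $\Sigma$ and real on $\R\setminus\Sigma$. The function $g$ is analytic and bounded off $[-1,1]$, and $g_\infty=g(\infty)$ is real. Moreover,
\begin{equation}\label{eq:gjumps}
 g_++g_-=2\varphi(e_{2j})\ \text{ on }\Sigma_j;\qquad
 g_++g_-=2\varphi,\quad g_+-g_-=-\Phi_+\ \text{ on }\cG .
\end{equation}
In the notation of \cite{YGC}, $\varphi=t\phi_N$ and $g=tg_N$.

The next lemma comes from \cite[Section 3]{YGC}. We recall the argument because we need it up to the endpoints.

\begin{lemma}\label{lem:V}
The polynomial $\mathsf P$ has no zero on $\ol\cG$, and $\mathsf P/\sR>0$ on $\cG$. Also
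\[
 c\le\frac{V(k)-V(k_0)}{k-k_0}\le C,\qquad k,k_0\in\ol\cG .
\]
In particular $V'(e_m)>0$ for $1\le m\le 2N$, and $v_1>\dots>v_{2N}$.
\end{lemma}

\begin{proof}
The vanishing integrals force a zero $\pi_j$ of $\mathsf P$ in the interior of each $\Sigma_j$. These $N+1$ zeros exhaust the degree, which gives the first sentence. In the same way, $2\mathsf Q-V(k_0)\mathsf P$ has a zero $\pi_j'$ in the interior of each $\Sigma_j$, and its remaining zero is $k_0$. The divided difference is therefore $4\prod_j(k-\pi_j')/(k-\pi_j)>0$. It is continuous on the compact set $\ol\cG\times\ol\cG$.
\end{proof}

\section{The Szeg\H{o} function and triangular factorizations}\label{sec:factor}

\begin{assumption}[Szeg\H{o} class]\label{ass:S}
The densities are bounded, measurable and nonnegative, and
\[
 \int_\cG\frac{|\log(r\rho)|}{|\sR|}\,\dd k<\infty .
\]
\end{assumption}

This assumption is in force from now on. It implies that $\log c_r$, $\log c_\rho$ and $\log(1-b^2)$ are integrable against $\dd k/|\sR|$ on $\cG$.

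\subsection{The Szeg\H{o} function}

Choose a splitting parameter $\xi\in[-\infty,\infty]$. We take $\xi=x/t$, except in the analysis of a critical ray, where $\xi=v_m$. Constants will not depend on $\xi$. Put
\[
 \cG^r=\{k\in\cG:V(k)>\xi\},\qquad\cG^\rho=\{k\in\cG:V(k)<\xi\},\qquad
 \ell=\begin{cases}-\log c_r&\text{on }\cG^r,\\ \log c_\rho&\text{on }\cG^\rho,\end{cases}
\]
and define
\begin{equation}\label{eq:delta}
 \log\delta(k;\xi)=\frac{\sR(k)}{2\pi\ii}\bigg[\int_\cG\frac{\ell(k')\,\dd k'}{\sR(k')(k'-k)}
 +\sum_{j=1}^N\int_{\Sigma_j}\frac{\ii\Delta_j\,\dd k'}{\sR_+(k')(k'-k)}\bigg].
\end{equation}
The constants $\Delta_j=\Delta_j(\xi)$ are chosen so that the bracket is $O(k^{-N-1})$ at infinity. The matrix $\big(\int_{\Sigma_j}k^p\,\dd k/\sR_+\big)$, with $1\le j\le N$ and $0\le p<N$, is purely imaginary. It is invertible because a real polynomial of degree less than $N$ cannot change sign in $N$ disjoint intervals. So the $\Delta_j$ are unique and real. With $\Delta_0=0$ and $\delta_\infty=\delta(\infty)$, we have
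\begin{equation}\label{eq:djumps}
 \delta_+/\delta_-=\ee^\ell\ \text{ on }\cG,\qquad\delta_+\delta_-=\ee^{\ii\Delta_j}\ \text{ on }\Sigma_j,\qquad\delta(k)\ol{\delta(\bar k)}=1 .
\end{equation}

We compare $\delta$ with a single-valued function. Let $\sR_j=\sqrt{(k-e_{2j-1})(k-e_{2j})}\sim k$, with cut $\ol{\cG_j}$. For real $f$ with $f/\sR\in L^1(\cG)$, set
\[
 \cO[f](k)=\prod_{j=1}^N\exp\bigg(\frac{\sR_j(k)}{\pi\ii}\int_{\cG_j}\frac{f(k')\,\dd k'}{\sR_{j,+}(k')(k'-k)}\bigg).
\]
The $j$th factor is the classical outer function of $\widehat\C\setminus\ol{\cG_j}$ with modulus $\ee^f$ on both sides of $\cG_j$. Thus $\cO[f]$ is analytic and zero-free in $\widehat\C\setminus\ol\cG$, and it is bounded if $f$ is bounded above. If $f\le0$, then $|\cO[f]|\le1$, and $|\cO[f]_\pm|\le\ee^f$ on $\cG$.

\begin{lemma}\label{lem:delta}
\begin{enumerate}[label=(\roman*)]
\item In $\C^\pm$ we have $c\,|\cO[\ell/2]|\le|\delta|^{\pm1}\le C\,|\cO[\ell/2]|$. In particular, if $r$ and $\rho$ stay away from zero, then $\delta$ and $\delta^{-1}$ are bounded uniformly in $\xi$.
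\item If $V\ne\xi_*$ on a compact interval $\mathcal I\subset\cG$, then $\delta_\pm(\cdot\,;\xi)/\delta_\pm(\cdot\,;\xi_*)\to1$ uniformly on $\mathcal I$ as $\xi\to\xi_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $\ol{\cG_j}$ we have $\sR=\pm\sR_j\psi_j$ in $\C^\pm$, where $\psi_j$ is analytic and zero-free near $\ol{\cG_j}$. Since $\psi_j(k)/\psi_j(k')=1+O(k-k')$, the contribution of $\cG_j$ to \eqref{eq:delta} is $\pm$ the logarithm of the $j$th factor of $\cO[\ell/2]$, up to $O(\|\ell/\sR\|_{L^1})$. All other terms are $O(\|\ell/\sR\|_{L^1})$ there. Away from $\ol\cG$, both $\log\delta$ and $\log\cO[\ell/2]$ obey the same bound. This proves (i).

As $\xi\to\xi_*$, the change in $\ell/\sR$ tends to zero in $L^1$, and its support stays at a positive distance from $\mathcal I$. This proves (ii).
\end{proof}

\subsection{The conjugated problem}

Put $D=\ee^{\ii g}\delta$ and $D_\infty=D(\infty)$, so that $D(k)\ol{D(\bar k)}=1$. Define
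\begin{equation}\label{eq:S}
 S=D_\infty^{-\sigma_3}FD^{\sigma_3},\qquad\vartheta_j=2\varphi(e_{2j})+\Delta_j,\qquad\boldsymbol\vartheta=(\vartheta_1,\dots,\vartheta_N).
\end{equation}
Note that $\vartheta_0=0$ and $q=2D_\infty^{-2}S^{(1)}_{21}$. By \eqref{eq:JF}, \eqref{eq:gjumps} and \eqref{eq:djumps}, the jump of $S$ is
\begin{equation}\label{eq:JS}
 J_S=\begin{pmatrix}0&-\ii\ee^{-\ii\vartheta_j}\\-\ii\ee^{\ii\vartheta_j}&0\end{pmatrix}\ \text{on }\Sigma_j,\qquad
 J_S=\begin{pmatrix}c_r\ee^\ell&-\bar\beta\\ \beta&c_\rho\ee^{-\ell}\end{pmatrix}\ \text{on }\cG,
\end{equation}
where $\beta=-\ii b\,\delta_+\delta_-\ee^{2\ii\varphi}$ and $|\beta|=|b|$. The diagonal is $(1,1-b^2)$ on $\cG^r$ and $(1-b^2,1)$ on $\cG^\rho$. Hence $J_S=(I-W_-)(I+W_+)$ on $\cG$, with
\begin{equation}\label{eq:Wpm}
 (W_+,W_-)=\begin{cases}(-\bar\beta\sigma_+,\ -\beta\sigma_-)&\text{on }\cG^r,\\ (\beta\sigma_-,\ \bar\beta\sigma_+)&\text{on }\cG^\rho .\end{cases}
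\end{equation}
Here $W_\pm^2=0$ and $W_-^*=W_+$. The jump condition on $\cG$ can be written as
\begin{equation}\label{eq:mu}
 \mu:=S_+(I-W_+)=S_-(I-W_-).
\end{equation}

The function $G$ of Lemma~\ref{lem:G} also equals $\frac12\tr(S(k)S(\bar k)^*)$. On $\cG$, the Hermitian part of $J_S$ is at least $(1-b^2)I$, and $|J_S|\le2$. The lemma therefore gives
\begin{equation}\label{eq:energy}
 \int_\cG(1-b^2)\big(|S_+|^2+|S_-|^2\big)\,\dd k\le C .
\end{equation}

\section{The model problem and its Cauchy kernel}\label{sec:model}

Put $\sn(k)=\min_{0\le m\le2N+1}|k-e_m|^{1/2}$.

\begin{RHP}[Finite-gap model]\label{rhp:Y}
Find $Y(k)$, analytic off $\Sigma$, that has the jumps \eqref{eq:JS} on $\Sigma$, equals $I$ at infinity, and is $O(\sn^{-1/2})$ at the endpoints.
\end{RHP}

\subsection{The theta-function solution}

The solution is classical; see \cite[Section 3]{DIZ} and \cite[Section 6]{YGC}. We fix orientations as follows. Normalize the holomorphic differentials of the Riemann surface of $\sR$ on counterclockwise loops around $\Sigma_1,\dots,\Sigma_N$ on the first sheet. Let $\mathbf J(k)$ be their integral from $1$ to $k$ on that sheet, and let $\mathbf J_\infty=\mathbf J(\infty)$. Let $\tau$ be the period matrix, which is purely imaginary with $\Ima\tau>0$. Modulo $\mathbb Z^N$, the vector $\mathbf J_++\mathbf J_-$ is zero on $\Sigma_0$ and is the $j$th column of $\tau$ on $\Sigma_j$. Put
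\[
 \Theta(\mathbf z)=\sum_{\mathbf p\in\mathbb Z^N}\ee^{\pi\ii\mathbf p^T\tau\mathbf p+2\pi\ii\mathbf p^T\mathbf z},\qquad
 \gamma(k)=\prod_{j=0}^N\Big(\frac{k-e_{2j}}{k-e_{2j+1}}\Big)^{1/4},\qquad\mathbf Z=\frac{\boldsymbol\vartheta}{2\pi}.
\]
Then $\det Y=1$, $Y(k)=\sigma_1\ol{Y(\bar k)}\sigma_1$, and
\begin{equation}\label{eq:Y}
 \begin{aligned}
 Y_{21}&=\frac{\gamma^{-1}-\gamma}2\,\frac{\Theta(0)\,\Theta(\mathbf J_\infty+\mathbf J-\mathbf Z)}{\Theta(\mathbf Z)\,\Theta(\mathbf J_\infty+\mathbf J)},\\
 Y_{22}&=\frac{\gamma^{-1}+\gamma}2\,\frac{\Theta(0)\,\Theta(\mathbf J_\infty-\mathbf J-\mathbf Z)}{\Theta(\mathbf Z)\,\Theta(\mathbf J_\infty-\mathbf J)} .
 \end{aligned}
\end{equation}
The only zeros of the denominators are the $N$ zeros of $\Theta(\mathbf J_\infty+\mathbf J)$, and those of $\gamma^{-1}-\gamma$ cancel them. Since $\Theta>0$ on $\R^N$, the matrix $Y$ is continuous in $\mathbf Z\in\R^N/\mathbb Z^N$. Also $|Y^{\pm1}|\le C\sn^{-1/2}$ for $|k|\le2$, uniformly in $\mathbf Z$.

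We define the leading term by
\begin{equation}\label{eq:qas}
 \qas(x,t;\xi)=2D_\infty^{-2}Y^{(1)}_{21}=A_N\,\ee^{-2\ii g_\infty}\delta_\infty^{-2}\,\mathcal T_N(\mathbf Z),\qquad\qas(x,t)=\qas(x,t;x/t),
\end{equation}
where
\[
 A_N=\frac12\sum_{j=0}^N(e_{2j}-e_{2j+1}),\qquad
 \mathcal T_N(\mathbf Z)=\frac{\Theta(0)\,\Theta(2\mathbf J_\infty-\mathbf Z)}{\Theta(2\mathbf J_\infty)\,\Theta(\mathbf Z)} .
\]
This is the leading term of \cite{YGC}. The matrix $E=SY^{-1}$ has no jump on $\Sigma$, and its singularities at $\pm1$ are removable. So it is analytic in $\widehat\C\setminus\ol\cG$, and
\begin{equation}\label{eq:diff}
 q(x,t)-\qas(x,t;\xi)=2D_\infty^{-2}E^{(1)}_{21},\qquad|D_\infty|=1 .
\end{equation}

\subsection{Endpoint structure and the Cauchy kernel}

Near $e_m$ put $j=\lfloor m/2\rfloor$ and, with principal branches,
\begin{equation}\label{eq:local}
 \kappa=\big((-1)^m(k-e_m)\big)^{1/2},\qquad B=\ee^{\ii(\vartheta_j+\pi m)\sigma_3/2},\qquad Y=\mathsf A(k)\,\kappa^{-\sigma_1/2}B .
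\end{equation}
The matrix $\kappa^{-\sigma_1/2}B$ has the same jump as $Y$. So $\mathsf A$ has no jump and is $O(|k-e_m|^{-1/2})$. It is therefore analytic in a fixed disc, where $\mathsf A^{\pm1}$ is bounded uniformly in $\mathbf Z$.

Define
\[
 \cK(k',k)=\frac{Y(k')^{-1}Y(k)}{k'-k}=\frac I{k'-k}+\cK_0(k',k),\qquad
 \cC[f](k)=\frac1{2\pi\ii}\int_\cG f(k')\cK(k',k)\,\dd k' .
\]
The boundary values satisfy $\cC_+[f]-\cC_-[f]=f$ on $\cG$. On $\Sigma$, the function $\cC[f]$ has the jump of $Y$. From now on we write
\[
 \lambda=\Rea k,\qquad h=h(k)=|\Ima k|,\qquad\mathcal D=\{k:\lambda\in\cG,\ h\le\sn(\lambda)^2\}.
\]
In $\mathcal D$ the quantities $\sn(k)$ and $\sn(\lambda)$ are comparable, and we do not distinguish them in estimates.

\begin{lemma}\label{lem:kernel}
The operator $\cC$ maps $L^2(\cG)$ into $H^2(\C^\pm)$ with norm at most $C$. For nonreal $k,k'\in\mathcal D$,
\begin{equation}\label{eq:kernel}
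 \|\cK(\cdot,k)\|_{L^2(\cG)}+\|\cK(k,\cdot)\|_{L^2(\cG)}\le\frac C{\sqrt{h(k)}},\qquad
 |\cK_0(k',k)|\le\frac C{\sqrt{h(k)h(k')}} .
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:K0}
 |\cK_0(k',k)|\le\frac C{\sqrt{\sn(k)\sn(k')}\,\big(\sn(k)+\sn(k')\big)},\qquad k'\in\mathcal D,\ |k|\le2 .
\end{equation}
Suppose both points are near the same endpoint, with local coordinates $\kappa,\kappa'$. By \eqref{eq:local},
\[
 BY(k')^{-1}Y(k)B^{-1}-I=\frac{(\sqrt{\kappa'}-\sqrt\kappa)^2I+(\kappa'-\kappa)\sigma_1+O(k'-k)}{2\sqrt{\kappa}\sqrt{\kappa'}} .
\]
The numerator is $O(\kappa'-\kappa)$, and $|k'-k|=|\kappa'-\kappa||\kappa'+\kappa|$. Since $|\arg\kappa'|\le\pi/8$ and $\Rea\kappa\ge0$, we have $|\kappa'+\kappa|\ge c(|\kappa|+|\kappa'|)$. This gives \eqref{eq:K0}. In the remaining cases, either $|k-k'|\ge c$, or both points lie in a disc on which $Y$ is analytic and uniformly bounded. Then \eqref{eq:K0} is immediate.

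Use $\sn$ as the variable near an endpoint. The right side of \eqref{eq:K0} is then unitarily equivalent to a multiple of the kernel $1/(\sn+\sn')$. By Hilbert's inequality, $\cK_0$ defines a bounded operator from $L^2(\cG)$ to $L^2(-2,2)$. So the boundary values of $\cC[f]$ have $L^2(\R)$ norm at most $C\|f\|_2$. The function $\cC[f]Y^{-1}$ is the Cauchy integral of $fY^{-1}\in L^{5/4}$. Hence $\cC[f]$ is in the Smirnov class of $\C^\pm$, and therefore in $H^2(\C^\pm)$.

Finally, \eqref{eq:K0} bounds the $L^2(\cG)$ norms of $\cK_0(\cdot,k)$ and $\cK_0(k,\cdot)$ by $C/\sn(k)$. It also bounds $|\cK_0(k',k)|$ by $C/(\sn(k)\sn(k'))$. As $\sn(k)^2\ge h(k)$, we obtain \eqref{eq:kernel}.
\end{proof}

\section{Non-analytic opening of lenses}\label{sec:lens}

In this section $r$ and $\rho$ are absolutely continuous and positive on $\ol\cG$, so that $b_0=\max_{\ol\cG}|b|<1$. Constants depend on the densities only through their upper and lower bounds and their total variations.

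\subsection{The lenses and the decay of the exponentials}

For $\lambda$ in a component of $\cG^r$ or $\cG^\rho$, let $d(\lambda)$ be the distance to the nearer end of that component. Then $d\le\sn^2$. To each component we attach an upper and a lower triangular lens $\{0<h<c_0d(\lambda)\}$. The small constant $c_0\le1$ is fixed in Lemma~\ref{lem:decay}.

Let $\chi=\chi_0(h/(c_0d))$, where $\chi_0$ is smooth, $0\le\chi_0\le1$, $\chi_0=1$ on $[0,\frac12]$, and $\chi_0=0$ on $[1,\infty)$. Put $\tilde b=b/c_r$ on $\cG^r$ and $\tilde b=b/c_\rho$ on $\cG^\rho$. For $k\in\C^\pm$ define
\begin{equation}\label{eq:W}
 W(k)=\mp\ii\chi(k)\,\tilde b(\lambda)\times\begin{cases}
 \delta^{-2}\ee^{-2\ii\varphi}\sigma_+&\text{in upper $r$-lenses and lower $\rho$-lenses},\\
 \delta^{2}\ee^{2\ii\varphi}\sigma_-&\text{in lower $r$-lenses and upper $\rho$-lenses},
 \end{cases}
\end{equation}
and set $W=0$ outside the lenses. By \eqref{eq:djumps}, the boundary values of $W$ are \eqref{eq:Wpm}. In a lens $L$, let $\sigma_L$ be the matrix $\sigma_\pm$ that occurs in \eqref{eq:W}, and let $\omega(k)$ be the modulus of the exponential $\ee^{\mp2\ii\varphi}$ that occurs there. The natural height variable is
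\[
 y=h/\sn(\lambda),\qquad\text{with }0<y\le\sn(\lambda)\text{ in the lenses.}
\]

\begin{lemma}\label{lem:decay}
There is a choice of $c_0$, depending only on the endpoints, for which the following hold in all lenses.
\begin{enumerate}[label=(\roman*)]
\item If $t>0$ and $\xi=x/t$, then $\omega\le C\ee^{-cy/\eps}$, with $\eps$ given by \eqref{eq:eps}.
\item If $t\ge1$, $\xi=v_m$ and $|x-v_mt|\le C_1t^{1/3}$, then
\[
 \omega\le C\exp\big(-c\,(t|\lambda-e_m|+t^{1/3})\,y\big),
\]
where $C$ also depends on $C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi=x/t$. The function $\xi-V$ has one sign on each component, so Lemma~\ref{lem:V} gives $|\xi-V(\lambda)|\ge c\,d(\lambda)$. Between $\lambda$ and $k$, each of $\mathsf P$, $\sR$ and $\xi-V$ therefore changes by a factor $1+O(c_0)$. Thus $\varphi'(k)=\varphi'(\lambda)(1+O(c_0))$. Also $\varphi'<0$ on $\cG^r$ and $\varphi'>0$ on $\cG^\rho$. For small $c_0$, integration along the vertical segment gives
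\begin{equation}\label{eq:omega}
 \omega\le\exp\big(-c\,t\,|\xi-V(\lambda)|\,y\big).
\end{equation}

For (i) it suffices to show that $t|\xi-V(\lambda)|\ge c/\eps$ when $y\ge\eps$. In that case $\sn^2\ge d\ge\eps\sn$, so
\[
 \sn\ge\eps,\qquad t|\xi-V(\lambda)|\ge c\,t\eps\sn .
\]
If $\eps=t^{-1/3}$, the claim follows at once. In the second case of \eqref{eq:eps} it follows from $|\xi-V(\lambda)|\ge\mathfrak d$. In the third case $t\mathfrak d\ge1/\eps$, so we may assume $|\xi-V(\lambda)|<\mathfrak d/2$. Then $|V(\lambda)-v_m|>\mathfrak d/2$ for all $m$. Hence $\sn\ge c\,\mathfrak d^{1/2}$, and $t\eps\sn\ge c/\eps$.

For (ii), write $\varphi(k;x,t)=\varphi(k;v_mt,t)+(x-v_mt)\varphi(k;1,0)$, and note that $|\Ima\varphi(k;1,0)|\le Cy$. By \eqref{eq:omega} and Lemma~\ref{lem:V},
\[
 \log\omega\le-c\,t|\lambda-e_m|y+Ct^{1/3}y .
\]
Since $|\lambda-e_m|\ge y^2$, half of the first term is at most $-\frac c2(t^{1/3}y)^3$. Up to an additive constant, this absorbs $(C+1)t^{1/3}y$.
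\end{proof}

\begin{lemma}\label{lem:mass}
Suppose that $\omega\le C\ee^{-cy/\eta}$, for some $\eta>0$, on a subset $\Omega$ of the lenses. Then
\[
 \iint_\Omega|\db W|\,\sn^{-1}y^{-a}\,\dd^2k\le C\eta^{1-a},\qquad a\in\{0,\tfrac12\}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal A=\{c_0d/2\le h\le c_0d\}$. The function $\delta^{\pm2}$ is analytic and bounded in the lenses, so
\[
 |\db W|\le C\big(|\tilde b'(\lambda)|+d^{-1}\mathbf 1_{\mathcal A}\big)\,\omega .
\]
Also $\sn^{-1}\dd^2k=\dd\lambda\,\dd y$. For fixed $y$, the set $\mathcal A$ confines $\log(d/\sn)$ to an interval of length $\log2$. We have $|(\log\sn)'|=1/(2\sn^2)\le1/(2d)$. So on each half of a component, the derivative of $\log(d/\sn)$ has one sign and modulus at least $1/(2d)$. There are at most $N+1$ components, and hence $\int(|\tilde b'|+d^{-1}\mathbf 1_{\mathcal A})\,\dd\lambda\le C$ for every $y$. It remains to integrate $y^{-a}\ee^{-cy/\eta}$ over $y>0$.
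\end{proof}

\subsection{The a priori estimate}

The matrix $W$ is not small near the corners of the lenses. The next result controls the relevant column of $S$ there without a local parametrix.

\begin{proposition}\label{prop:apriori}
Suppose that $\omega\le C\ee^{-cy/\eta}$ in all lenses. Then in each lens $L$,
\begin{equation}\label{eq:apriori}
 |S(k)\sigma_L|\le C\,\sn^{-1/2}\big(1+(\eta/y)^{1/2}\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the integral equation.} Since $\delta^{\pm1}$ is bounded, $S-I\in H^2(\C^\pm)$ and $E-I\in H^{5/4}(\C^\pm)$. So $E-I$ is the Cauchy integral of its jump. With $w=W_+-W_-$, equation \eqref{eq:mu} gives
\begin{equation}\label{eq:BC}
 S=Y+\cC[\mu w],\qquad(1-\cC_W)\mu=Y,\qquad\cC_W\nu:=\cC_-[\nu W_+]-\cC_+[\nu W_-].
\end{equation}

\emph{Step 2: coercivity.} Let $\nu\in L^2(\cG)$, $f=(1-\cC_W)\nu$ and $\Xi=\cC[\nu w]$. On $\cG$ we have $\Xi_\pm=\nu(I+W_\pm)-f$. By Lemma~\ref{lem:kernel}, $\Xi\in H^2(\C^\pm)$, so $\int_\R\Rea\tr(\Xi_+\Xi_-^*)\,\dd k=0$. The integrand is nonnegative for $|k|>1$. It vanishes on $\Sigma$, where the jump is anti-Hermitian. Its integral over $\cG$ is therefore at most zero.

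Now $(I+W_+)(I+W_-)^*=I+2W_+$ has Hermitian part at least $(1-b_0)I$. Expanding the product gives $(1-b_0)\|\nu\|_2^2\le4\|\nu\|_2\|f\|_2$. We take $\nu=\mu-Y$, for which $f=\cC_WY$, and obtain
\begin{equation}\label{eq:coercive}
 \|\mu-Y\|_{L^2(\cG)}\le\frac4{1-b_0}\,\|\cC_WY\|_{L^2(\cG)} .
\end{equation}

\emph{Step 3: the right side is small.} In $\cC_\mp[YW_\pm]$ the pole of the kernel approaches $\cG$ from $\C^\mp$. We may therefore apply Green's formula in the lenses that lie in $\C^\pm$. The factors multiplying $W$ are $O(1/\sn)$ at the endpoints, which is integrable on $\cG$. This gives
\[
 \cC_WY(k)=\frac1\pi\iint Y(k')\,\db W(k')\,\cK(k',k)\,\dd^2k',\qquad k\in\cG .
\]
Minkowski's inequality, \eqref{eq:kernel} and Lemma~\ref{lem:mass} yield
\begin{equation}\label{eq:half}
 \|\cC_WY\|_2\le C\iint\sn^{-1/2}h^{-1/2}|\db W|\,\dd^2k=C\iint\sn^{-1}y^{-1/2}|\db W|\,\dd^2k\le C\eta^{1/2}.
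\end{equation}

\emph{Step 4: the pointwise bound.} Let $k\in L$, and write $S-Y=\cC[(\mu-Y)w]+\cC[Yw]$. By \eqref{eq:kernel}, \eqref{eq:coercive} and \eqref{eq:half}, the first term is at most $C(\eta/h)^{1/2}$.

For the second term, let $L'$ be any lens. We claim that $\sigma_{L'}\cK(k',k)\sigma_L$ is analytic in $k'\in L'$ and is bounded by $C(h(k)h(k'))^{-1/2}$. If $L'=L$, the pole drops out because $\sigma_L^2=0$, and \eqref{eq:kernel} applies. If $L'\ne L$, the lenses lie in opposite half-planes or over disjoint intervals. In both cases $|k-k'|\ge h(k)+h(k')$, and the claim follows again.

Green's formula and the integral in \eqref{eq:half} now give $|\cC[Yw](k)\sigma_L|\le C(\eta/h)^{1/2}$. Since $h=\sn y$ and $|Y|\le C\sn^{-1/2}$, we obtain \eqref{eq:apriori}.
\end{proof}

Now put $\cE=S(I-W)Y^{-1}$, which equals $E$ outside the lenses. The functions $S-I$ and $Y^{-1}-I$ are in $H^2(\C^\pm)$, and $W$ is bounded. So $\cE(\cdot\pm\ii h)$ converges in $L^1_{\rm loc}(\R)$ as $h\downarrow0$. By \eqref{eq:mu} the two limits agree. Hence $\db\cE=-S\,\db W\,Y^{-1}$ as distributions on $\C$. Under the hypothesis of Proposition~\ref{prop:apriori}, Lemma~\ref{lem:mass} and the Cauchy--Pompeiu formula give
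\begin{equation}\label{eq:CP}
 \|\db\cE\|_{L^1(\C)}\le C\eta,\qquad
 \cE(k)=I+\frac1\pi\iint\frac{\db\cE(k')}{k-k'}\,\dd^2k',\qquad
 E^{(1)}=\frac1\pi\iint\db\cE\,\dd^2k .
\end{equation}

\section{Uniform long-time asymptotic theorem}\label{sec:theorem}

For $|\alpha|<\frac12$, let $u(s;\alpha)$ be the solution of $u''=su+2u^3-\alpha$ with Stokes multipliers
\[
 s_1=s_3=-\sin\pi\alpha,\qquad s_2=0,
\]
in the normalization of Dai and Hu \cite{DH}, which we recall in Section~\ref{sec:crit}. It is the Ablowitz--Segur solution whose free parameter is zero. By \cite[Theorem 2]{DH} it is real, has no poles on $\R$, and satisfies $su(s;\alpha)\to\alpha$ as $s\to+\infty$. Put
\[
 \mathsf H(s;\alpha)=u'^2-su^2-u^4+2\alpha u,\qquad\text{so that }\ \mathsf H'=-u^2 .
\]
For $1\le m\le2N$ define, with limits taken from within $\cG$,
\begin{equation}\label{eq:consts}
 \begin{gathered}
 p_m=\lim_{k\to e_m}\frac{|k-e_m|^{1/2}\,\mathsf P(k)}{2\sR(k)}>0,\qquad
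 a_m=\Big(\frac{p_mV'(e_m)}2\Big)^{1/3}>0,\\
 \mathcal Y_m=\lim_{k\to e_m}|k-e_m|^{1/2}\,Y_{21}(k)Y_{22}(k).
 \end{gathered}
\end{equation}
By \eqref{eq:Y}, $\mathcal Y_m$ is an explicit quotient of theta functions.

\begin{theorem}[Full dark soliton gas on the whole line]\label{thm:main}
Let Assumption~\ref{ass:S} hold. Let $q$ be the solution from Proposition~\ref{prop:exist}, and let $\qas$ be given by \eqref{eq:qas}.
\begin{enumerate}[label=(\roman*)]
\item We have $q(x,t)-\qas(x,t)\to0$ as $|x|+t\to\infty$ with $t>0$. In particular, the convergence as $t\to+\infty$ is uniform in $x\in\R$.

\item If $r$ and $\rho$ have bounded variation and are bounded away from zero, then
\[
 |q(x,t)-\qas(x,t)|\le C\,\eps(x,t)\le Ct^{-1/3}\qquad\text{for all }x\in\R,\ t>0,
\]
with $\eps$ given by \eqref{eq:eps}.

\item Let $r$ and $\rho$ be Lipschitz and positive on $\ol\cG$. Fix $m\in\{1,\dots,2N\}$, and put
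\[
 \alpha_m=\frac1\pi\arcsin\frac{1-r(e_m)\rho(e_m)}{1+r(e_m)\rho(e_m)},\qquad
 s=(-1)^m\,\frac{2p_m}{a_m}\,\frac{v_mt-x}{t^{1/3}} .
\]
Then as $t\to+\infty$, uniformly for $s$ in compact subsets of $\R$,
\begin{equation}\label{eq:main}
 q(x,t)=\qas(x,t;v_m)+\frac{2\ii(-1)^m\,\mathcal Y_m}{a_m\,D_\infty^{2}\,t^{1/3}}\,\big(\mathsf H(s;\alpha_m)-u(s;\alpha_m)\big)+O(t^{-2/3}).
\end{equation}
Here $D_\infty$ and $\mathcal Y_m$ are computed with the splitting parameter $\xi=v_m$. They satisfy $|D_\infty|=1$ and $c\le|\mathcal Y_m|\le C$.

\item Under the hypotheses of (iii), suppose that $r(e_m)\rho(e_m)\ne1$ for some $m$. Then for all large $t$,
\[
 c\,t^{-1/3}\le\sup_{x\in\R}|q(x,t)-\qas(x,t)|\le C\,t^{-1/3}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $\mathfrak d\ge c$, part (ii) gives both error bounds of \cite{YGC}, now also for discontinuous densities and with no restriction on the size of $r\rho$. For fixed $t$ and $x\to\pm\infty$ it gives the large-space asymptotics, with error $O(|x|^{-1})$. Part (iv) applies to all densities that are analytic and positive on the closed arcs with $r\rho<1$.
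\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Densities in the Szeg\H{o} class}

Here $|b|$ may come arbitrarily close to $1$ and $\delta$ may be unbounded, so Section~\ref{sec:lens} does not apply. We argue by compactness from \eqref{eq:energy}.

Let $\mathscr H$ be the class of matrix functions $X$, analytic in $\widehat\C\setminus\ol\cG$, with $X-X(\infty)\in H^{5/4}(\C^\pm)$. Equivalently, $X-X(\infty)$ is the Cauchy integral of a density in $L^{5/4}(\cG)$, and this density is then $X_+-X_-$. The class is preserved by multiplication by bounded analytic functions on $\widehat\C\setminus\ol\cG$. We need the following form of Smirnov's maximum principle.

\begin{lemma}\label{lem:smirnov}
Let $f\ge0$ with $f/\sR\in L^1(\cG)$. If $\cO[-f]X\in\mathscr H$ and $X_\pm\in L^{5/4}(\cG)$, then $X\in\mathscr H$.
\end{lemma}

\begin{proof}
For $\Lambda>0$, the function $\cO[\min(f,\Lambda)-f]X$ is in $\mathscr H$. Its boundary values are dominated by $|X_\pm|$, and it tends to $X$ locally uniformly as $\Lambda\to\infty$. A weak limit point of its jumps in $L^{5/4}$ is a density for $X$.
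\end{proof}

\begin{proof}[Proof of (i)]
Let $t_n>0$ and $|x_n|+t_n\to\infty$. A subscript $n$ marks objects built with $(x_n,t_n)$ and $\xi_n=x_n/t_n$. By \eqref{eq:diff}, it suffices to find a subsequence along which $E_n\to I$ locally uniformly in $\widehat\C\setminus\ol\cG$. We may assume that $\xi_n\to\xi_*\in[-\infty,\infty]$ and that $\mathbf Z_n$ converges modulo $\mathbb Z^N$. Then $Y_n$ converges to a model solution $Y_*$.

\emph{Step 1: compactness.} Let $\mathsf T=\cO[\frac12\log(1-b^2)]$. Then $|\mathsf T|\le1$ and $|\mathsf T_\pm|^2\le1-b^2$. By \eqref{eq:energy}, the functions $\mathsf T_\pm S_{n,\pm}$ are bounded in $L^2(\cG)$. The matrices $Y_n^{-1}$ are bounded in $L^{10/3}(\cG)$. So the boundary values of $X_n=\mathsf TE_n$ are bounded in $L^{5/4}(\cG)$.

By Lemma~\ref{lem:delta}(i), $\cO[-|\ell_n|/2]\,\delta_n^{\pm1}$ is bounded. Since $F_n-I\in H^2(\C^\pm)$, it follows that $\cO[-|\ell_n|/2]X_n\in\mathscr H$. Lemma~\ref{lem:smirnov} gives $X_n\in\mathscr H$. In particular, by H\"older's inequality,
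\begin{equation}\label{eq:Xn}
 |X_n(k)|\le C(1+h^{-4/5}).
\end{equation}
Pass to a subsequence along which the jumps of $X_n$ converge weakly in $L^{5/4}$. Then $X_n\to X_*\in\mathscr H$ locally uniformly, and the boundary values converge weakly in $L^{5/4}(\cG)$. Put $E_*=X_*/\mathsf T$ and $S_*=E_*Y_*$. On each compact interval $\mathcal I\subset\cG$ we have $\mathsf T_\pm S_{n,\pm}\rightharpoonup\mathsf T_\pm S_{*,\pm}$ in $L^2(\mathcal I)$.

\emph{Step 2: the limit has no jump.} Suppose that $V>\xi_*$ on $\mathcal I$. For large $n$, the interval $\mathcal I$ lies in $\cG^r_n$, and $\varphi_n'\le-c(|x_n|+t_n)$ on it. The functions $\varphi_n/(|x_n|+t_n)$ are analytic and uniformly bounded near $\mathcal I$. Hence $|\ee^{-2\ii\varphi_n}|\le\ee^{-c(|x_n|+t_n)h}$ in a fixed rectangle above $\mathcal I$.

Integrate $\mathsf T_+S_{n,+}\ee^{-2\ii\varphi_n}$ over a subinterval of $\mathcal I$, and move the contour to the other three sides of the rectangle above that subinterval. By \eqref{eq:Xn} and dominated convergence, the integral tends to zero. The integrands are bounded in $L^2(\mathcal I)$, so they tend weakly to zero.

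Now $W_{n,+}=-\ii b(\delta_{n,+}\delta_{n,-})^{-1}\ee^{-2\ii\varphi_n}\sigma_+$. By Lemma~\ref{lem:delta}(ii), the coefficient of the exponential converges in $L^\infty(\mathcal I)$. So $\mathsf T_+S_{n,+}W_{n,+}\rightharpoonup0$. The same argument in $\C^-$ gives $\mathsf T_-S_{n,-}W_{n,-}\rightharpoonup0$. If instead $V<\xi_*$ on $\mathcal I$, then $\varphi_n'$ and the exponents in \eqref{eq:Wpm} both change sign, and the conclusions are the same.

Multiply \eqref{eq:mu} by $\mathsf T_+\mathsf T_-$ and take weak limits. Since $\mathsf T_\pm\ne0$ almost everywhere, and $V=\xi_*$ at no more than one point of $\cG$, we obtain
\begin{equation}\label{eq:nojump}
 S_{*,+}=S_{*,-}\quad\text{almost everywhere on }\cG .
\end{equation}

\emph{Step 3: the limit has no singularities.} Equation \eqref{eq:nojump} alone would allow singularities where $\mathsf T$ vanishes. Positivity excludes them. The function
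\[
 G_*(k)=\tfrac12\tr\big(S_*(k)S_*(\bar k)^*\big)=\lim_{n\to\infty}G_n(k)
\]
has nonnegative real part in $\C^+$. Its real part therefore has locally integrable boundary values. By \eqref{eq:nojump}, these equal $\frac12|S_{*,\pm}|^2$ on $\cG$. Hence $S_{*,\pm}\in L^2(\cG)$ and $E_{*,\pm}\in L^{5/4}(\cG)$. Lemma~\ref{lem:smirnov}, with $f=-\frac12\log(1-b^2)$, gives $E_*\in\mathscr H$. The jump of $E_*$ is zero, so $E_*\equiv E_*(\infty)=I$.
\end{proof}

\subsection{Densities of bounded variation}

\begin{proof}[Proof of (ii)]
First let $r$ and $\rho$ be absolutely continuous. By Lemma~\ref{lem:decay}(i), we may use \eqref{eq:CP} with $\eta=\eps$. Then $|E^{(1)}|\le C\eps$, and \eqref{eq:diff} gives the claim.

In general, mollify $r$ and $\rho$ on each $\cG_j$, after extending them by constants. The mollified densities converge almost everywhere. They obey the same upper and lower bounds, and their total variations do not increase. The estimate therefore holds for all of them with one constant. For fixed $(x,t)$, the value $q$ converges by Proposition~\ref{prop:exist}, and $\qas$ converges by dominated convergence in \eqref{eq:delta}.
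\end{proof}

\subsection{The Painlev\'e II parametrix}\label{sec:crit}

Assume the hypotheses of (iii). Take $\xi=v_m$ and $\eps=t^{-1/3}$, and write $\alpha=\alpha_m$ and $b_m=b(e_m)=\sin\pi\alpha$. By Lemma~\ref{lem:decay}(ii), both \eqref{eq:apriori} and \eqref{eq:CP} hold with $\eta=\eps$. Let $U_0$ be a small fixed disc about $e_m$. The interval $\cG\cap U_0$ lies in $\cG^r$ if $m$ is even and in $\cG^\rho$ if $m$ is odd. With $j$, $\kappa$ and $B$ as in \eqref{eq:local}, put
\[
 \zeta=a_mt^{1/3}\kappa,\qquad\theta=\tfrac43\zeta^3+s\zeta .
\]

\paragraph{Local form of the data.}
From \eqref{eq:phi} and \eqref{eq:consts},
\[
 \frac{\dd\varphi}{\dd\kappa}=2(-1)^mp_m(x-v_mt)\big(1+O(\kappa^2)\big)-2p_mV'(e_m)\,t\kappa^2\big(1+O(\kappa^2)\big).
\]
Since $\varphi(e_m)=\varphi(e_{2j})$, integration gives
\begin{equation}\label{eq:phi-loc}
 \varphi=\varphi(e_{2j})-\theta+O\big(\eps^2(|\zeta|^3+|\zeta|^5)\big).
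\end{equation}

Next consider $\kappa^{-1}\big(\log\delta-\frac\ii2\Delta_j\mp\frac12\ell(e_m)\big)$ in $U_0\cap\C^\pm$. By \eqref{eq:delta} it is locally of class $H^{3/2}$. By \eqref{eq:djumps} it has no jump on $\Sigma_j$. Its jump on $\cG$ is $(\ell-\ell(e_m))/\kappa$, which is H\"older continuous and vanishes at $e_m$. The function differs from the Cauchy integral of this jump by an analytic function, so it is bounded near $e_m$. Thus
\begin{equation}\label{eq:delta-loc}
 \delta^2=\ee^{\ii\Delta_j\pm\ell(e_m)}\big(1+O(\kappa)\big),\qquad k\in U_0\cap\C^\pm .
\end{equation}

Insert the leading terms of \eqref{eq:phi-loc} and \eqref{eq:delta-loc} in \eqref{eq:W}, and replace $\tilde b(\lambda)$ by $\tilde b(e_m)$. For both parities of $m$ the result is
\begin{equation}\label{eq:W0}
 \widetilde W=\chi\,B^{-1}W^0B,\qquad
 W^0=\begin{cases}-\ii b_m\ee^{2\ii\theta}\sigma_+,&\Ima\zeta>0,\\ \ii b_m\ee^{-2\ii\theta}\sigma_-,&\Ima\zeta<0.\end{cases}
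\end{equation}
For odd $m$, the map $k\mapsto\zeta$ exchanges the half-planes, and the term $\pi m$ in $B$ supplies the resulting sign.

\paragraph{The model.}
We use the following facts from \cite[Section 2]{DH}; see also \cite{FIKN}. For each real $s$ there is a unique matrix $\Psi(\zeta)$ with these properties:
\begin{itemize}
\item It is analytic off the rays $\arg\zeta=(2l-1)\pi/6$, $l=1,\dots,6$, which are oriented outward.
\item Its jump on the $l$th ray is $I+s_l\sigma_-$ for odd $l$ and $I+s_l\sigma_+$ for even $l$. Here $s_1=s_3=-b_m$, $s_2=0$ and $s_{l+3}=-s_l$.
\item It is $O(|\zeta|^{-|\alpha|})$ at $0$, and $\Psi\ee^{\ii\theta\sigma_3}=I+\Psi_1/\zeta+O(\zeta^{-2})$ at infinity.
\end{itemize}
With $u=u(s;\alpha)=2(\Psi_1)_{12}$, this matrix satisfies
\[
 \partial_\zeta\Psi=\Big(-\ii(4\zeta^2+s+2u^2)\sigma_3-\big(4\zeta u+\alpha/\zeta\big)\sigma_2-2u'\sigma_1\Big)\Psi .
\]
Substituting the expansion in this equation gives $\Psi_1=\frac12(u\sigma_1-\ii\mathsf H\sigma_3)$. Since $u$ has no real poles, the estimates are uniform for bounded $s$. Also $\det\Psi=1$, and uniqueness gives $\Psi(-\zeta)=\sigma_2\Psi(\zeta)\sigma_2$.

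Put
\[
 \mathsf M=\mathsf C\,\Psi\ee^{\ii\theta\sigma_3}\,\mathsf C^{-1},\qquad\mathsf C=\begin{pmatrix}0&\ii\\1&0\end{pmatrix}.
\]
Conjugation by $\mathsf C$ sends $\sigma_-$ to $\ii\sigma_+$ and $\sigma_+$ to $-\ii\sigma_-$. Hence
\begin{equation}\label{eq:Mmodel}
 \mathsf M(-\zeta)=\sigma_1\mathsf M(\zeta)\sigma_1,\qquad
 \mathsf M=I+\frac{\mathsf M_1}\zeta+O(\zeta^{-2}),\qquad\mathsf M_1=\tfrac12(\ii\mathsf H\sigma_3-u\sigma_2).
\end{equation}
For $\Rea\zeta\ge0$, let $\widehat{\mathsf M}=\mathsf M(I+W^0)$ in the sector $|\arg\zeta|<\pi/6$, and $\widehat{\mathsf M}=\mathsf M$ elsewhere. The jumps on the rays $\arg\zeta=\pm\pi/6$ cancel, so $\widehat{\mathsf M}$ is analytic in both open right quadrants. Define, in $U_0$,
\[
 \widetilde S=YB^{-1}\widehat{\mathsf M}(\zeta)B,\qquad P=\widetilde S\,(I-\widetilde W).
\]
Near $\cG$ we have $\chi=1$, so $P=YB^{-1}\mathsf MB$ has no jump there. By \eqref{eq:local} and the symmetry in \eqref{eq:Mmodel}, $P$ has the jump of $Y$ on $\Sigma$. Moreover,
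\begin{equation}\label{eq:St}
 |\widetilde S^{-1}|\le C\,\sn^{-1/2}\big(1+|\zeta|^{-|\alpha|}\big).
\end{equation}

\subsection{Comparison with the parametrix}

Let $R=S(I-W)P^{-1}=S(I-W+\widetilde W)\widetilde S^{-1}$ in $U_0$. It has no jump on $\R$. Because $|\alpha|<\frac12$, the bound \eqref{eq:St} is square integrable on $U_0\cap\R$. As for $\cE$, it follows that
\[
 \db R=-S\,\db(W-\widetilde W)\,\widetilde S^{-1}
\]
as distributions on $U_0$.

\begin{lemma}\label{lem:R}
We have $\|\db R\|_{L^1(U_0)}\le C\eps^2$.
\end{lemma}

\begin{proof}
The derivative falls either on $\chi$ or on $\tilde b(\lambda)$.

The term with $\db\chi$ is supported in the set $\mathcal A$ from the proof of Lemma~\ref{lem:mass}. There $y$, $\sn$ and $\eps|\zeta|$ are comparable, and $|\db\chi|\le C\sn^{-2}$. The exponentials in $W$ and $\widetilde W$ are both $O(\ee^{-c|\zeta|^3})$ there. By \eqref{eq:phi-loc} and \eqref{eq:delta-loc}, the factor multiplying $\db\chi$ is $O(\eps|\zeta|\ee^{-c|\zeta|^3})$, with a smaller $c$. By \eqref{eq:apriori} and \eqref{eq:St}, the two outer factors contribute $C\sn^{-1}(1+|\zeta|^{-1})$. After integration in the angle, the area element is at most $C\sn^3\dd\sn$. So this term contributes at most
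\[
 C\eps\int_0^\infty(1+|\zeta|)\,\ee^{-c|\zeta|^3}\,\dd\sn\le C\eps^2 .
\]

For the other term, $\tilde b'$ is bounded, and $\omega\le C\ee^{-ct\sn^2y}$ by Lemma~\ref{lem:decay}(ii). The area element is $2\sn^2\,\dd\sn\,\dd y$. So this term contributes at most
\begin{multline*}
 C\int_0^1\!\!\int_0^{\sn}\big(1+(\eps/y)^{1/2}\big)\big(1+(\eps/\sn)^{1/2}\big)\ee^{-ct\sn^2y}\,\sn\,\dd y\,\dd\sn\\
 \le C\eps^3+C\int_\eps^1\Big(\frac1{t\sn}+\frac{\eps^{1/2}}{t^{1/2}}\Big)\dd\sn\le C\eps^2 ,
\end{multline*}
where the last step uses $t^{-1}=\eps^3$.
\end{proof}

\begin{proof}[Proof of (iii)]
By \eqref{eq:CP}, $\|\cE-I\|_{L^1(U_0)}\le C\eps$. Green's formula holds for $\cE$ and $R$ on almost every disc centered at $e_m$. We can therefore choose such a disc $U\subset U_0$, with at least half the radius of $U_0$, for which
\begin{equation}\label{eq:circle}
 \oint_{\partial U}|\cE-I|\,|\dd k|\le C\eps .
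\end{equation}
Outside $U$ we have $\omega\le C\ee^{-cty}$. By \eqref{eq:apriori} and Lemma~\ref{lem:mass} with $\eta=1/t$,
\[
 \|\db\cE\|_{L^1(\C\setminus U)}\le C\big(t^{-1}+\eps^{1/2}t^{-1/2}\big)\le C\eps^2 .
\]
Together with \eqref{eq:CP} and Lemma~\ref{lem:R}, this gives
\begin{equation}\label{eq:two}
 E^{(1)}=\frac1{2\pi\ii}\oint_{\partial U}\cE\,\dd k+O(\eps^2),\qquad\oint_{\partial U}R\,\dd k=O(\eps^2).
\end{equation}

On $\partial U$, the matrix $(1-\chi)W^0$ is exponentially small in the sector $|\arg\zeta|<\pi/6$. Let $\Pi_\pm=\frac12(I\pm\sigma_1)$. Since $\mathsf M_1$ anticommutes with $\sigma_1$, equations \eqref{eq:local} and \eqref{eq:Mmodel} give, on $\partial U$,
\[
 PY^{-1}=I+\mathsf X+O(\eps^2),\qquad
 \mathsf X=\frac\eps{a_m}\,\mathsf A(k)\big(\kappa^{-2}\Pi_++\Pi_-\big)\mathsf M_1\,\mathsf A(k)^{-1}.
\]
Hence $R=\cE\,YP^{-1}=\cE\,(I-\mathsf X+O(\eps^2))$ there. We have $\kappa^{-2}=(-1)^m/(k-e_m)$. By \eqref{eq:circle}, \eqref{eq:two} and the residue theorem,
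\[
 E^{(1)}=\frac1{2\pi\ii}\oint_{\partial U}\mathsf X\,\dd k+O(\eps^2)
 =\frac{(-1)^m\eps}{a_m}\,\mathsf A(e_m)\Pi_+\mathsf M_1\mathsf A(e_m)^{-1}+O(\eps^2).
\]
As $\Pi_+\sigma_2=\ii\Pi_+\sigma_3$, we have $\Pi_+\mathsf M_1=\frac\ii2(\mathsf H-u)\Pi_+\sigma_3$. By \eqref{eq:local},
\[
 \mathsf A(e_m)\Pi_+\sigma_3\mathsf A(e_m)^{-1}=\lim_{k\to e_m}\kappa\,Y\sigma_3Y^{-1},
\]
and the $(2,1)$ entry of this matrix is $2\mathcal Y_m$. Substitution in \eqref{eq:diff} proves \eqref{eq:main}.

On $\cG$, the symmetry of $Y$ gives $|Y_{22}|^2-|Y_{21}|^2=1$ and $|Y|^2=2|Y_{21}|^2+2|Y_{22}|^2$. Therefore $|\mathcal Y_m|=\frac14\lim\kappa|Y|^2=\frac14|\mathsf A(e_m)\Pi_+|^2$. This lies between two positive constants because $\mathsf A^{\pm1}$ is uniformly bounded.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of (iv)]
The upper bound is (ii). For the lower bound choose $m$ with $\alpha_m\ne0$. If $\mathsf H=u$ on $(0,\infty)$, then $u'=-u^2$ there, so $su(s)$ tends to $0$ or $1$ as $s\to+\infty$. This contradicts $su(s)\to\alpha_m$. Hence $\mathsf H(s_0)\ne u(s_0)$ for some $s_0>0$.

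Choose $x=x(t)$ so that $s=s_0$. For large $t$, the ratio $x/t$ lies in the pure sector adjacent to $v_m$. The sets $\cG^r$ and $\cG^\rho$ are then the same for $\xi=x/t$ and for $\xi=v_m$, so $\qas(x,t)=\qas(x,t;v_m)$. Now \eqref{eq:main} gives $|q-\qas|\ge c\,t^{-1/3}$ at this point.
\end{proof}

\section{Concluding remarks}

For bounded densities, the genus-$N$ formula \eqref{eq:qas-intro} holds on the whole line as soon as the integrals defining its phases converge absolutely. Regularity of the densities is needed only for the rate. For positive Lipschitz densities, the largest error occurs in layers of width $t^{1/3}$ around the critical rays. The Painlev\'e profile $\mathsf H-u$ in the $m$th layer depends on the densities only through the number $r(e_m)\rho(e_m)$.

We have not proved a rate for densities that vanish at an endpoint, although Theorem~\ref{thm:main}(i) covers them. This is the limiting case $\alpha=\frac12$ of \eqref{eq:PII}, in which the estimate \eqref{eq:coercive} degenerates.

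\end{document}
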